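\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\setlist{nosep}
\newtheorem{observation}{Observation}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\defproblem}[3]{\par\smallskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\smallskip}

\begin{document}
\title{Interval Contraction and Interval Identification are Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Interval Contraction and Interval Identification}
\institute{}
\maketitle

\begin{abstract}
Given a graph $G$ on $n$ vertices and an integer $k$, the \textsc{Interval Contraction} and \textsc{Interval Identification} problems ask whether $G$ becomes an interval graph after at most $k$ edge contractions or at most $k$ vertex identifications, respectively. We prove the following results.
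\begin{itemize}
\item \textsc{Interval Identification} can be solved in $\phi(k)\cdot n^{\calO(1)}$ time. This answers a question of Golovach, Morelle and Paulusma [IPEC 2026].
\item \textsc{Interval Contraction} can be solved in $\phi(k)\cdot n^{\calO(1)}$ time. In contrast, contraction to chordal graphs is \textsf{W[2]}-hard [IPEC 2013].
\end{itemize}
To our knowledge, only $n^{\calO(k)}$-time algorithms were known for these problems. The function $\phi$ is computable but very large. Both results come from one algorithm for constrained variants of the two problems.
\end{abstract}

\section{Introduction}
A graph modification problem asks whether a few operations suffice to bring a graph into a prescribed class. This paper is about the two operations that merge vertices. \emph{Identifying} two vertices replaces them by one vertex that inherits all their other neighbors. \emph{Contracting} an edge is identifying its two endpoints. Our target is the class of interval graphs, that is, intersection graphs of intervals on the real line.

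\defproblem{\textsc{Interval Contraction}}{An undirected graph $G$ and an integer $k$.}{Do at most $k$ edge contractions suffice to turn $G$ into an interval graph?}

\defproblem{\textsc{Interval Identification}}{An undirected graph $G$ and an integer $k$.}{Do at most $k$ vertex identifications suffice to turn $G$ into an interval graph?}

\noindent Obtaining an interval graph is known to be fixed-parameter tractable (\FPT) when the operation is edge addition~\cite{VHPT}, vertex deletion~\cite{CM} or edge deletion~\cite{Cao}. Merging operations often behave differently. Heggernes et al.~\cite{HHLLP} gave \FPT\ algorithms for contraction to paths and to trees. However, contraction to chordal graphs is \textsf{W[2]}-hard~\cite{CG,LMS} and contraction to split graphs is \textsf{W[1]}-hard~\cite{ALSZ}. To the best of our knowledge, the case of interval graphs has been unresolved.

Golovach, Morelle and Paulusma~\cite{GMP} recently classified identification to ten classes of chordal graphs, under the parameters $k$ and $n-k$. They showed that \textsc{Interval Identification} is \textsf{NP}-complete and has no polynomial kernel for the parameter $k$ unless $\textsf{coNP}\subseteq\textsf{NP/poly}$. Whether it is \FPT\ is one of the two cases that they left open.

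A related result is the $\calO^*(2^k)$-time algorithm for \textsc{Path Contraction} by Krithika, Kutty Malu and Tale~\cite{KKT}, which builds on~\cite{AFLST,SST}. Its key idea is that the budget $k$ limits the boundary of every set at which a solution can be taken apart. These \emph{potential $k$-witness sets} can therefore be found without knowing a solution. Each of them determines a \emph{prefix set}, and partial solutions can be glued wherever they agree on the prefix. As in~\cite{KKT}, we solve a constrained problem. Solutions are defined in Section~\ref{sec:prelims}.

\defproblem{\textsc{Constrained Interval Contraction} (\textsc{Identification})}{A graph $G$, a set $R\subseteq V(G)$ and an integer $k$.}{Does $(G,R,k)$ have a solution (Definition~\ref{def:sol})? Informally, only vertices of $R$ may be merged.}

\begin{theorem}\label{thm:main}
Both constrained problems admit a deterministic algorithm running in $\phi(k)\cdot n^{\calO(1)}$ time for a computable function $\phi$.
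\end{theorem}

\noindent The choice $R=V(G)$ gives back the original problems (Observation~\ref{obs:equiv}).

\begin{corollary}\label{cor:main}
\textsc{Interval Contraction} and \textsc{Interval Identification} are \FPT\ when parameterized by $k$.
\end{corollary}

The separators of an interval graph can be large, and they need not determine a prefix. We therefore work with stretches of an interval model. A solution can reverse or move a stretch only if $2k$ vertices cover the edges crossing each of its ends. We call such a stretch a \emph{potential $k$-window}. Inside a shortest long potential $k$-window, every solution has the same prefix set as the input at closely spaced cuts (Lemma~\ref{lem:prefix}). Gluing the input model into the solution along these cuts shows that a bounded number of vertices of the window suffices for a solution (Lemma~\ref{lem:exchange}). This is the main step. We then replace the window by a smaller equivalent graph.

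The replacement step is an instance of \emph{recursive understanding}~\cite{KT,CCHPP}, combined with logical types as by Lokshtanov et al.~\cite{LRSZ}. Potential $k$-windows are close to modules, which are central to the algorithms in~\cite{CM,Cao}.

\section{Preliminaries}\label{sec:prelims}
Graphs are finite, simple and undirected, and we assume $k\ge1$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. See~\cite{Book} for parameterized complexity.

\smallskip\noindent\textbf{Interval graphs.} A \emph{model} of a graph assigns closed intervals to the vertices so that two vertices are adjacent exactly when their intervals meet. Interval graphs are closed under vertex deletion and edge contraction. An ordering of the maximal cliques is \emph{consecutive} if the cliques containing any one vertex appear consecutively. Choosing a common point for each maximal clique of a model gives such an ordering.

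\begin{proposition}[\cite{CM}]\label{prop:del}
In $10^d\cdot n^{\calO(1)}$ time one can find a set $X$ of at most $d$ vertices such that $G-X$ is an interval graph, or decide that none exists.
\end{proposition}

\begin{proposition}[\cite{LB}]\label{prop:lb}
A graph is an interval graph if and only if it is chordal and has no asteroidal triple. No minimal forbidden induced subgraph for interval graphs contains $K_5$.
\end{proposition}

\begin{proposition}[\cite{BL}]\label{prop:pq}
Every interval graph has a PQ-tree. This is a rooted ordered tree whose leaves are the maximal cliques and whose other nodes are P-nodes or Q-nodes. The consecutive orderings are exactly the leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes.
\end{proposition}

\noindent\textbf{Logic.} Consider graphs with vertex labels from a fixed finite set and with a bounded number of distinguished vertices. The \emph{$\rho$-type} of such a graph is the set of monadic second-order (MSO) sentences of quantifier rank at most $\rho$ that it satisfies.

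\begin{proposition}[see~\cite{CE}]\label{prop:mso}
\begin{enumerate}
\item One can compute a finite list of sentences that contains a defining sentence for every $\rho$-type.
\item Suppose two disjoint graphs are joined by edges according to a fixed rule on the labels. Then their $\rho$-types determine the $\rho$-type of the result.
\item Given $w$ and an MSO sentence, it is decidable whether the sentence holds in some labeled graph of treewidth at most $w$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Witness structures.} A \emph{witness structure} of $G$ is a partition $\calW$ of $V(G)$ into \emph{witness sets}. In the contraction problems, every witness set must also be connected. The graph $G/\calW$ has the witness sets as vertices and the adjacent pairs as edges. The \emph{cost} of $\calW$ is $\sum_{W\in\calW}(|W|-1)$. The two original problems ask for a witness structure of cost at most $k$ such that $G/\calW$ is an interval graph. A witness set is \emph{big} if it has at least two vertices, and a vertex is \emph{touched} if it is in a big witness set. Cost at most $k$ allows at most $k$ big sets and at most $2k$ touched vertices.

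To \emph{copy} a vertex $v$ is to add a new vertex adjacent to $v$ and to all current neighbors of $v$. We call $v$ the \emph{host} of the copy.

\begin{definition}[Solution]\label{def:sol}
A solution of $(G,R,k)$ consists of a graph $G^+$, obtained from $G$ by copying vertices of $R$, and a witness structure $\calW$ of $G^+$ of cost at most $k$, such that $G^+/\calW$ is an interval graph and the following hold.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Every copy is touched, and every touched vertex of $G$ is in $R$.
\item Every touched vertex of $G$ that has an untouched neighbor has an untouched neighbor in $R$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:equiv}
$(G,k)$ is a \yes-instance if and only if $(G,V(G),k)$ has a solution.
\end{observation}
\begin{proof}
For the forward direction, use no copies. Conversely, consider a copy in a solution. Its witness set is equal or adjacent to that of its host. Merge the two sets if they differ, and delete the copy. This contracts at most one edge of $G^+/\calW$, does not increase the cost, and keeps connected witness sets connected. Repeat until no copy is left. \qed
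\end{proof}

\section{Potential Windows}
From now on we treat the two constrained problems together.

\subsection{Small Representatives}
Let $L=2^{6k+2}$. A \emph{labeled graph} is a graph $F$ with a set $R_F\subseteq V(F)$ and a set $\lambda(u)\subseteq\{1,\dots,L\}$ for each vertex $u$. The instance $F\oplus C$ is the disjoint union of $F$ and $C$, in which $u\in V(F)$ and $w\in V(C)$ are joined when $\lambda(u)\cap\lambda(w)\neq\emptyset$. It has $R=R_F\cup R_C$ and budget $k$. Labeled graphs $F$ and $F'$ are \emph{equivalent} if $F\oplus C$ and $F'\oplus C$ have the same answer for every $C$.

\begin{lemma}\label{lem:rep}
There is a computable number $s=s(k)\ge1$ with the following property. Every labeled graph that becomes an interval graph after deleting at most $2k$ vertices is equivalent to a labeled graph with at most $s$ vertices.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded by a computable function of $k$. A solution is described by a tuple $\bar z$ of at most $4k$ vertices of $R$ and a \emph{scheme} $\pi$ from a bounded set. The scheme says which entries are copied and what the big witness sets are. For each touched entry, it either names an entry that is an untouched neighbor or declares that there is no untouched neighbor. Call $(\pi,\bar z)$ \emph{valid} if it correctly describes a solution. Validity has three properties.
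\begin{enumerate}[label=(\alph*)]
\item For each $\pi$ it is expressed by a computable MSO formula in $\bar z$. Indeed, $G^+/\calW$ is definable from $\bar z$, and the characterization in Proposition~\ref{prop:lb} is expressible in MSO.
\item It is preserved when vertices outside $\bar z$ are deleted.
\item An invalid pair stays invalid in the subgraph induced by $\bar z$ and some $K_5$-free set, its \emph{certificate}. The certificate is empty, or is one vertex refuting a declaration, or consists of the untouched vertices of a minimal forbidden induced subgraph of $G^+/\calW$.
\end{enumerate}
Let $\rho$ be large enough for the formulas in (a) and for the sentence saying that a solution exists. For every $\rho$-type $\tau$ of a labeled graph $C$ with a tuple of at most $4k$ vertices of $R_C$, fix a representative $(C_\tau,\bar c_\tau)$.

Let $F$ be as in the statement. For every $\pi$ and $\tau$, choose a tuple $\bar a$ from $R_F$ such that $(\pi,\bar a\bar c_\tau)$ is valid in $F\oplus C_\tau$, if there is one. The chosen vertices form a bounded set $R'$. Next, for all $\pi$, $\tau$ and $\bar a$ from $R'$ such that $(\pi,\bar a\bar c_\tau)$ is invalid in $F\oplus C_\tau$, choose a certificate. Let $F'$ be the subgraph of $F$ induced by $R'$ and the vertices of $F$ in these certificates, and set $R_{F'}=R'$.

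We claim that $F'$ is equivalent to $F$. By Proposition~\ref{prop:mso}, validity is unaffected when $(C,\bar c)$ is exchanged with the representative of its type. So if $F\oplus C$ has a solution, it has one whose entries in $F$ are from $R'$, and (b) gives a solution of $F'\oplus C$. Conversely, let $(\pi,\bar a\bar c)$ be valid in $F'\oplus C$, where $(C,\bar c)$ has type $\tau$. Then $(\pi,\bar a\bar c_\tau)$ is valid in $F'\oplus C_\tau$. It is also valid in $F\oplus C_\tau$, since otherwise a certificate would lie in $F'\oplus C_\tau$. Hence $(\pi,\bar a\bar c)$ is valid in $F\oplus C$.

The graph $F'$ has bounded clique number, and deleting at most $2k$ vertices makes it an interval graph. Its treewidth is therefore at most a bounded number $w$. By Proposition~\ref{prop:mso}, we can decide which $\rho$-types occur in treewidth at most $w$, and find a graph of each such type by enumeration. Let $s$ be the largest order of these graphs. Graphs of the same $\rho$-type are equivalent, so the lemma follows. \qed
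\end{proof}

\subsection{Potential Windows and Prefix Cuts}
Deleting the touched vertices of a solution from $G$ leaves an interval graph. So we may assume that we have a set $X$ of at most $2k$ vertices such that $G-X$ is an interval graph. Number the maximal cliques of $G-X$ by the \emph{positions} $1,\dots,m$ in a consecutive ordering. This gives a model $I(u)=[\ell(u),r(u)]$ of $G-X$. At every position some vertex starts and some vertex ends. A \emph{cut} is a number of the form $i+\frac12$ with $i$ an integer, and $u$ \emph{crosses} it if $I(u)$ contains it.

\begin{definition}[Potential $k$-window]\label{def:window}
For positions $p<q$, an edge $uw$ of $G-X$ is \emph{left-crossing} for $[p,q]$ if $r(u)<p\le r(w)<q$. It is \emph{right-crossing} if $p<\ell(w)\le q<\ell(u)$. We call $[p,q]$ a potential $k$-window if each of these two edge sets has a vertex cover of size at most $2k$.
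\end{definition}

The whole range $[1,m]$ has no crossing edges. Assume that $m-1>s$, and fix a shortest potential $k$-window $[p,q]$ with $q-p>s$. Let $A$ be the set of vertices of $G-X$ whose intervals meet $[p,q]$ without containing it.

\begin{observation}\label{obs:window}
\begin{enumerate}
\item Every potential $k$-window contains $[p,q]$ or intersects it in length at most $s$.
\item $|A|>s$, and there are at most $L$ distinct sets $N(u)\setminus A$ with $u\in A$.
\end{enumerate}
\end{observation}
\begin{proof}
A left-crossing edge for the intersection of two windows is left-crossing for the window that starts later. The same holds on the right for the window that ends earlier. So an intersection of positive length is again a potential $k$-window, and the first statement follows from the choice of $[p,q]$.

The vertices ending at $p,\dots,q-1$ are in $A$, so $|A|>s$. A vertex of $A$ has one of $2^{2k}$ possible neighborhoods in $X$, and it is adjacent to every vertex containing $[p,q]$. Its edges to vertices ending before $p$ are left-crossing. Because of the vertex cover, there are at most $2^{2k}+2k\le 2^{2k+1}$ possibilities for these neighbors. The same bound holds on the right. \qed
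\end{proof}

The next lemma says that a solution has the same prefix set as $I$ at many cuts of the window. Let $\Delta=s+8k+5$.

\begin{lemma}\label{lem:prefix}
Suppose that $q-p\ge3\Delta$, and let $(G^+,\calW)$ be a solution. There are a model $J$ of $G^+/\calW$ and a set of cuts in $(p,q)$, called \emph{prefix cuts}, such that no interval of $J$ has an end at a prefix cut and the following hold.
\begin{enumerate}
\item Every subinterval of $[p,q]$ of length $\Delta$ contains a prefix cut.
\item For every untouched $u\in A$, corresponding endpoints of $I(u)$ and $J(u)$ lie on the same side of every prefix cut.
\item Let $y$ be a point between two consecutive prefix cuts. For one of these two cuts, every untouched $u\in A$ that crosses it has $y\in J(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any model $J$, and let $U$ be the set of untouched vertices of $G-X$. Both $I$ and $J$ give models of $G[U]$. Let $M_1,M_2,\dots$ be the maximal cliques of $G[U]$, with positions $c_1<c_2<\cdots$ such that $M_i=\{u\in U: c_i\in I(u)\}$.

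Any $4k+2$ consecutive positions contain some $c_i$. Indeed, some $b\in U$ starts in the first half of them, and some vertex of $U$ ends in the second half. Let $a\in U$ have the smallest right end that is at least $\ell(b)$. Every vertex of $U$ meeting both $a$ and $b$ contains $r(a)$. So the clique at $r(a)$ is maximal, and its position lies in $[\ell(b),r(a)]$.

Call a run $M_a,\dots,M_b$ \emph{reversible} if reversing it in place gives a consecutive ordering, and call $[c_a,c_b]$ its \emph{span}. A vertex that lies in cliques both inside and outside a reversible run lies in every clique of the run. If $uw$ were a left-crossing edge for the span with $u,w\in U$, then $w$ would be in $M_{a-1}$ and $M_a$ but not in $M_b$. Thus the touched vertices cover all left-crossing edges, and likewise all right-crossing edges. By Observation~\ref{obs:window}, the span contains $[p,q]$ or intersects it in length at most $s$.

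Take a PQ-tree of $G[U]$ with leaf order $M_1,M_2,\dots$. The leaves below a node form a reversible run, and so do the leaves below consecutive children of a P-node. Let $\nu$ be the lowest node whose span contains $[p,q]$, or the root if there is none. Every vertex of $A\cap U$ is in a clique below $\nu$. The span of each child of $\nu$ intersects $[p,q]$ in length at most $s$. A subinterval of $[p,q]$ of length $\Delta$ contains two positions $c_i$ that are more than $s$ apart. Hence it contains a \emph{boundary}, that is, a pair $c_i,c_{i+1}$ whose cliques lie below different children of $\nu$.

The children between a boundary in $[p,p+\Delta]$ and a boundary in $[q-\Delta,q]$ have a span of length more than $s$ that lies strictly inside $[p,q]$. Their run is not reversible, so $\nu$ is a Q-node. After reflecting $J$ if necessary, the children of $\nu$ have the same order in $J$ as in $I$.

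Consider a boundary $c_i,c_{i+1}$. A vertex of $A\cap U$ has its cliques below $\nu$ all before the boundary, all after it, or on both sides. A vertex of the first kind shares no clique with one of the second kind, so they are not adjacent. Hence some cut between $c_i$ and $c_{i+1}$ has the first kind on its left, has the second kind on its right, and is crossed by the third kind. We make it a prefix cut. The same argument gives a corresponding point in $J$, which can be chosen different from all endpoints. An increasing homeomorphism of the line moves these points onto their prefix cuts. This proves the first two statements.

Between two consecutive prefix cuts lies exactly one child of $\nu$. A vertex of $A\cap U$ crossing either cut is in every clique below this child. Let $d$ be a point of $J$ representing one such clique. If $y\le d$, then the left cut satisfies the third statement, and otherwise the right cut does. \qed
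\end{proof}

\section{Marking a Window}
In this section, we reduce $R\cap A$ to a set of bounded size. We truncate the intervals $I(u)$ with $u\in A$ to $[p,q]$. This does not change which of them meet, and it does not affect Lemma~\ref{lem:prefix}.

\subsection{The Marking Scheme}
Let $P$ be a set of positions in $[p,q]$ with $p,q\in P$. A \emph{gap} of $P$ is a maximal run of consecutive positions of the window that are not in $P$. A \emph{cell} is a gap or a single position of $P$.

\begin{definition}[$P$-class]
Two vertices of $A$ are in the same $P$-class if they have the same neighbors outside $A$, both or neither of them is in $R$, their left ends are in the same cell, and their right ends are in the same cell.
\end{definition}

In each class we choose a first-starting, a last-starting, a first-ending and a last-ending member. These are its \emph{extreme members}.

\begin{definition}[Thin Cut]
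A cut between two positions of a gap $\Gamma$ is thin for $P$ if it is crossed by at most $2k$ vertices of $A$ that have an endpoint in $\Gamma$.
\end{definition}

Two thin cuts $\gamma<\gamma'$ of one gap are at distance at most $s+1$. Otherwise $[\gamma+\frac12,\gamma'-\frac12]$ would be a potential $k$-window contradicting Observation~\ref{obs:window}, since the vertices counted in the definition cover its crossing edges.

\begin{definition}[Pattern]
A $P$-pattern is a graph on at most $2k$ nodes with a $P$-class assigned to each node. A \emph{realization} maps each node to a member of its class so that adjacent nodes receive intersecting intervals. It need not be injective.
\end{definition}

A realizable pattern has a \emph{rightmost realization}, which maximizes all right ends simultaneously. It is found in polynomial time by the usual pruning for max-closed constraints~\cite{JC}. Start with the whole class as the list of each node, and select a last-ending vertex from every list. If two adjacent nodes receive disjoint intervals, then the later interval meets nothing in the list of the other node. Delete it from its list and repeat.

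Let $P^+$ be the set of positions of the window at distance at most $4\Delta$ from one of the following.
\begin{itemize}
\item A position of $P$ or a thin cut for $P$.
\item An endpoint of an extreme member of a $P$-class.
\item An endpoint of a vertex in the computed rightmost realization of a $P$-pattern.
\end{itemize}
Set $P_0=\{p,q\}$ and $P_{i+1}=P_i^+$. Let $T=12k+5$ and $P^*=P_{(36k^2+1)T}$. There are at most $2L(2|P|)^2$ $P$-classes. So $|P^*|$ is bounded by a computable function of $k$, and $P^*$ can be computed in \FPT\ time.

\begin{lemma}\label{lem:exchange}
If $(G,R,k)$ has a solution, then it has one in which every vertex of $A$ that is touched or is a host has both endpoints in $P^*$.
\end{lemma}

Before the proof, we derive the form in which the lemma is used. From each $P^*$-class contained in $R$ choose $2k+1$ members, or all members if there are fewer. Let $R_A$ be the set of chosen vertices.

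\begin{corollary}\label{cor:mark}
$(G,R,k)$ and $(G,(R\setminus A)\cup R_A,k)$ have the same answer.
\end{corollary}
\begin{proof}
A solution of the second instance is a solution of the first. For the converse, take the solution given by Lemma~\ref{lem:exchange}. If the members of a class have both endpoints in $P^*$, then permuting them is an automorphism of $(G,R)$. So we may assume that all touched vertices and hosts in $A$ belong to $R_A$. It remains to check (S2). Let $v$ be a touched vertex of $G$ with an untouched neighbor $w\in (R\cap A)\setminus R_A$. The class of $w$ has an untouched member in $R_A$. This member is adjacent to $v$, as $v$ is outside $A$ or has both endpoints in $P^*$. \qed
\end{proof}

The rest of this section proves Lemma~\ref{lem:exchange}. If $q-p<3\Delta$, then $P^*$ contains every position of the window and there is nothing to prove. Otherwise, fix a solution $(G^+,\calW)$, together with a model $J$ and prefix cuts as in Lemma~\ref{lem:prefix}. A copy of a vertex of $A$ inherits the interval $I(\cdot)$ and the classes of its host.

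We will glue $I$ into $J$ around the unmarked endpoints of touched vertices. These vertices then become singleton witness sets, and copies of marked vertices take over their roles.

\subsection{Clusters and Zones}
An \emph{event} is an endpoint of a touched vertex that is in $A$ or is a copy of a vertex of $A$. In addition, $\lfloor e\rfloor$ is an event whenever $e\in[p,q]$ is an end of $J(W)$ for a big witness set $W$. There are at most $6k$ events.

Consider the ordered pairs of events, not necessarily distinct, that lie in a common gap of $P_i$. There are at most $36k^2$ such pairs, and their set shrinks as $i$ grows. So there is $i\le36k^2T$ for which this set is the same for $P_i$ and $P_{i+T}$. Write $Q_a=P_{i+a}$ for $0\le a\le T$. Every event is then in $Q_0$ or in a gap of $Q_T$, and events in one gap of $Q_0$ are in one gap of $Q_T$.

The gaps of $Q_T$ that contain events are the \emph{clusters} $\Theta_1,\dots,\Theta_t$, numbered from left to right. Here $t\le6k$, so $2t+4<T$. Let $\Gamma_j^a$ be the gap of $Q_a$ containing $\Theta_j$. The gaps $\Gamma_j^0$ are distinct. Choose prefix cuts $\alpha_j^-<\alpha_j$ to the left of $\Gamma_j^2$ and $\beta_j<\beta_j^+$ to its right. We take $\alpha_j,\beta_j$ within distance $\Delta$ of $\Gamma_j^2$, and the other two within distance $3\Delta$. The open interval $\Sigma_j=(\alpha_j,\beta_j)$ is the $j$-th \emph{zone}.

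The margin $4\Delta$ in the definition of $P^+$ has the following consequences.
\begin{enumerate}[label=(Z\arabic*),leftmargin=*]
\item All four cuts lie inside $\Gamma_j^1$. No cut in $[\alpha_j,\beta_j]$ is thin for $Q_1$. Every cell of $Q_2$ is contained in $\Sigma_j$ or is disjoint from it.
\item Let $W$ be big, and let $e\in(\alpha_j^-,\beta_j^+)$ be an end of $J(W)$. Then $\lfloor e\rfloor\in\Theta_j$. Hence $e\in\Sigma_j$, and $e$ is separated from each position of $Q_{T-1}$ by a prefix cut.
\end{enumerate}

A vertex of $A$, or a copy of one, is \emph{loose} if it has an endpoint outside $Q_0$. All other vertices of $G^+$ are \emph{fixed}. We use two facts throughout. First, loose vertices of the same $Q_0$-class have the same fixed neighbors. Second, a vertex with an endpoint that is neither in $Q_0$ nor in a cluster is untouched. In particular, a loose vertex with both endpoints in $Q_T$ is untouched.

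A witness set is \emph{passive} if it has no loose vertex. It is \emph{active} if it has both loose and fixed vertices. Let $W^\circ$ denote the set of fixed vertices of $W$.

\begin{lemma}\label{lem:reach}
Let $W$ be a witness set and let $u$ be a loose vertex adjacent to $W^\circ$. If $u$ starts in or after $\Gamma_j^1$, then $J(W)$ ends after $\beta_j^+$. If $u$ ends in or before $\Gamma_j^1$, then $J(W)$ starts before $\alpha_j^-$.
\end{lemma}
\begin{proof}
Let $u'$ be the last-starting member of the $Q_0$-class of $u$. It has both endpoints in $Q_1$, so it is untouched and starts after $\Gamma_j^1$. Thus $J(u')$ lies to the right of $\beta_j^+$. It meets $J(W)$, because $u'$ is adjacent to $W^\circ$. The second statement is symmetric. \qed
\end{proof}

\begin{lemma}\label{lem:passive}
If $W$ is passive, then $J(W)$ has no end in a zone.
\end{lemma}
\begin{proof}
By symmetry, suppose that the right end $e$ of $J(W)$ is in $\Sigma_j$. By Lemma~\ref{lem:reach}, $W$ is adjacent to no vertex starting in $\Gamma_j^1$. Some vertex $b$ starts between $\alpha_j^-$ and $\alpha_j$. It is untouched, so $J(b)$ also starts between these cuts. Hence $J(W)$ does not start before $\alpha_j^-$. By Lemma~\ref{lem:reach} again, $W$ is adjacent to no vertex ending in $\Gamma_j^1$.

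Lemma~\ref{lem:prefix} gives a prefix cut $\gamma\in[\alpha_j,\beta_j]$ such that every untouched $u\in A$ crossing $\gamma$ has $e\in J(u)$. No such $u$ can have an endpoint in $\Gamma_j^1$. Thus $\gamma$ is thin for $Q_1$, contradicting (Z1). \qed
\end{proof}

\subsection{The New Solution}
A touched loose vertex is \emph{short} if both its endpoints are in one cluster, and \emph{long} otherwise. The endpoints of a long vertex are in different cells of $Q_0$.

\smallskip\noindent\textbf{Replacements.} For $1\le j\le t+1$, let $F_j$ be the set of touched loose vertices that end after $\Theta_{j-1}$ but not after $\Theta_j$. Conditions involving $\Theta_0$ or $\Theta_{t+1}$ are void. The graph $G^+[F_j]$, with the $Q_{2j+1}$-classes of its vertices, is a realizable pattern. Define $f$ on $F_j$ as its rightmost realization. For $h\in F_j$, the vertex $f(h)$ is in $R$, is in the $Q_{2j+1}$-class of $h$, and satisfies $r(f(h))\ge r(h)$. It has both endpoints in $Q_{2j+2}$, so it is untouched.

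Let $\mu_j$ be the minimum of $r(f(h))$ over the touched loose vertices $h$ ending in $\Theta_j$. If there is no such vertex, let $\mu_j$ be the first position of $Q_{2j+1}$ after $\Theta_j$.

\begin{observation}\label{obs:f}
\begin{enumerate}
\item The position $\mu_j$ is in $Q_{2j+2}\cap\Sigma_j$ and lies after $\Theta_j$. Every position of $Q_{2j+1}$ after $\Theta_j$ is at least $\mu_j$.
\item If $h$ is long and $I(h)$ meets $\Theta_j$, then $\mu_j\in I(f(h))$.
\item If $h$ and $h'$ are adjacent touched loose vertices, then $I(f(h))$ meets $I(f(h'))$.
\end{enumerate}
\end{observation}
\begin{proof}
If $h$ ends in $\Theta_j$, then $r(f(h))$ is a position of $Q_{2j+2}\cap\Gamma_j^{2j+1}$ that is at least $r(h)$. This gives the first statement.

In the second statement, $r(f(h))\ge\mu_j$ holds by the definition of $\mu_j$ or because $h$ ends after $\Gamma_j^0$. If $h$ starts before $\Gamma_j^0$, then so does $f(h)$. If $h$ starts in $\Theta_j$, then $h\in F_{j'}$ with $j'>j$. Now $\ell(h)<\mu_j\in Q_{2j'+1}$ gives $\ell(f(h))<\mu_j$.

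The third statement holds within each $F_j$ by definition. Let $h\in F_j$ and $h'\in F_{j'}$ with $j<j'$. Then $\ell(h')\le r(h)\le r(f(h))\in Q_{2j'+1}$, so $\ell(f(h'))\le r(f(h))$. Also, $f(h')$ ends in a later cell of $Q_0$ than $f(h)$. \qed
\end{proof}

\noindent\textbf{Gluing the models.} Two intervals are \emph{similar} if their corresponding endpoints are equal or lie in the same zone. We use the following evident fact.
\begin{quote}
$(\ast)$ If no zone contains an endpoint of each of two intervals, then replacing them by similar intervals does not change whether they meet.
\end{quote}
For an untouched loose vertex $u$, let $\bar u=u$. For a touched loose vertex $u$ of $G$, let $\bar u$ be an extreme member of its $Q_2$-class. In both cases, $\bar u$ is untouched and $I(\bar u)$ is similar to $I(u)$. We define new intervals as follows.
\begin{itemize}
\item For a loose vertex $u$ of $G$, obtain $K(u)$ from $J(\bar u)$ by replacing each endpoint that lies in a zone by the corresponding endpoint of $I(u)$.
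\item For a passive or active set $W$, obtain $K(W)$ from $J(W)$ by moving each end that lies in a zone $\Sigma_j$ to $\mu_j$.
\end{itemize}
By Lemma~\ref{lem:prefix}, $K(u)$ is similar to $J(\bar u)$, and $K(u)\cap\Sigma_j=I(u)\cap\Sigma_j$ for every $j$. By Lemma~\ref{lem:passive}, $K(W)=J(W)$ for passive $W$. Note that $K(W)$ meets $\Sigma_j$ only if it contains $\mu_j$.

A \emph{piece} is a loose vertex of $G$ or a passive witness set. In particular, every untouched vertex is a piece.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item $K$ is a model of the adjacency relation on the pieces.
\item Let $W$ be active. If $W^\circ$ is adjacent to a piece $U$, or to $U^\circ$ for an active set $U$, then $K(W)$ meets $K(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ and $w$ be loose. If both meet a zone, then their intervals meet exactly when they meet inside this zone, and there $K$ agrees with $I$. Otherwise, we apply $(\ast)$ twice: $I(u)$ meets $I(w)$ if and only if $I(\bar u)$ meets $I(\bar w)$, if and only if $J(\bar u)$ meets $J(\bar w)$, if and only if $K(u)$ meets $K(w)$. For a passive set $U$, $(\ast)$ shows that $K(u)$ meets $K(U)$ exactly when $\bar u$, and hence $u$, is adjacent to $U$. Between two passive sets nothing has changed.

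In the second statement, if $U$ is a passive or active set, then $J(U)$ meets $J(W)$, and moving ends to the points $\mu_j$ preserves this. So let $U$ be a loose vertex $u$. Then $J(\bar u)$ meets $J(W)$. If $K(u)$ were entirely to the right of $K(W)$, then $u$ would start in a zone in which $J(W)$ ends. This contradicts Lemma~\ref{lem:reach}. The other side is symmetric. \qed
\end{proof}

In the identification problem, a short vertex may lie far away from the rest of its witness set. Such vertices need a different replacement, and this is the purpose of (S2).

\begin{lemma}\label{lem:short}
Let $W$ be active, and let $h\in W$ be a short vertex in $\Theta_j$. Let $y$ be the point of $K(W)$ nearest to $\mu_j$. There is a vertex $b\in R$ that is a piece, satisfies $y\in K(b)$, and is either outside $A$ or has both endpoints in $Q_T$.
\end{lemma}
\begin{proof}
If $y=\mu_j$, take the vertex $f(h')$ whose right end defines $\mu_j$. Otherwise, $J(W)$ is disjoint from $\Sigma_j$. Let $e$ be its end facing $\Sigma_j$.

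We first find an untouched neighbor $b\in R$ of $h$. Let $v$ be the host of $h$ if $h$ is a copy, and let $v=h$ otherwise. If $v$ is untouched, take $b=v$. If $v$ is touched, then it has an untouched neighbor, because the cut $\ell(v)+\frac12$ is not thin for $Q_1$. In this case (S2) provides $b$.

The interval $J(b)$ meets $J(W)$. It also meets $\Sigma_j$, by Lemma~\ref{lem:reach} if $b$ is fixed and by Lemma~\ref{lem:prefix} if $b$ is loose. Hence $e\in J(b)$. If $b$ is fixed, then $J(b)=K(b)$ has no end in a zone, so it contains $y$.

Suppose that $b$ is loose. It crosses $\alpha_j$ or $\beta_j$, so its endpoints are in different cells of $Q_2$. The first-starting and the last-ending member of its $Q_2$-class therefore cover $I(b)$. Both are untouched, and one of them is adjacent to $h$. So we may assume that $b$ has both endpoints in $Q_3$. If $e$ is in no zone, then $y=e\in K(b)$. If $e\in\Sigma_i$, then $I(b)$ contains $\Theta_i$ by (Z2). By Observation~\ref{obs:f}(1), it also contains $\mu_i=y$, and so does $K(b)$. \qed
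\end{proof}

\noindent\textbf{The new witness structure.} In the identification problem, call the short vertices of active sets \emph{exceptional}. In the contraction problem, no vertex is exceptional. For a loose vertex $h$ of an active set, let $g(h)$ be the vertex given by Lemma~\ref{lem:short} if $h$ is exceptional, and let $g(h)=f(h)$ otherwise. In both cases $g(h)$ is a piece.

Discard all loose copies. For each active set $W$, let $W^*$ consist of $W^\circ$ and a new copy of $g(h)$ for each loose $h\in W$. The new witness sets are the pieces and the sets $W^*$. We represent each piece $U$ by $K(U)$, and each set $W^*$ by
\[
K^*(W)=K(W)\cup\bigcup_{h\in W\setminus W^\circ}K(g(h)).
\]
Since $|W^*|=|W|$, the cost has not increased and (S1) holds. No vertex of $G$ has become touched, and the vertices that have become untouched are in $R$. So (S2) holds too. In the contraction problem, $W^*$ is connected by Observation~\ref{obs:f}(3), since $f$ also preserves fixed neighbors. All touched vertices and hosts in $A$ now have both endpoints in $Q_T\subseteq P^*$. It remains to show that we have an interval model.

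\subsection{Correctness}
\begin{lemma}\label{lem:ends}
Let $W$ be active.
\begin{enumerate}
\item If $h\in W$ is long, then $K(f(h))$ meets $K(W)$.
\item $K^*(W)$ is an interval.
\item If $J(W)$ has an end in $\Sigma_j$, then $\mu_j\in K(g(h))$ for some loose $h\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The endpoints of $h$ are in different cells of $Q_0$, so $f(h)$ is adjacent to $h$. Thus $J(f(h))$ meets $J(W)$. By $(\ast)$, we are done unless some zone $\Sigma_j$ contains an endpoint of each. In that case $h$ has an endpoint in $\Theta_j$, so both $K(f(h))$ and $K(W)$ contain $\mu_j$.

(2) In the contraction problem, this follows from the connectivity of $W^*$ and Lemma~\ref{lem:pieces}. In the identification problem, every $K(g(h))$ meets $K(W)$, by (1) and Lemma~\ref{lem:short}.

(3) If $K(W)=\{\mu_j\}$, then the statement follows from (2). Otherwise, suppose that the end in $\Sigma_j$ is the right end; the argument for the left end is symmetric. By (Z2), $J(W)$ starts before $\alpha_j^-$. So $W$ is adjacent to a vertex that starts between $\alpha_j^-$ and $\alpha_j$. By Lemma~\ref{lem:reach}, $W^\circ$ is not adjacent to this vertex. Hence $W$ has a loose vertex $h$ that ends in or after $\Theta_j$.

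If $h$ is exceptional, then $\mu_j\in K(g(h))$ by Lemma~\ref{lem:short}. Assume that it is not. If $h$ starts after $\Theta_j$, then $K(f(h))$ lies to the right of $\Sigma_j$. The interval $K^*(W)$ then extends beyond the right end $\mu_j$ of $K(W)$, so some $K(g(h'))$ contains $\mu_j$. If $h$ is long and meets $\Theta_j$, we use Observation~\ref{obs:f}(2).

In the remaining case, $h$ is a short vertex in $\Theta_j$, and we are in the contraction problem. By Lemma~\ref{lem:reach}, no short vertex in $\Theta_j$ is adjacent to $W^\circ$. So a path in $G^+[W]$ from $h$ to $W^\circ$ contains a long vertex that meets $\Theta_j$. Observation~\ref{obs:f}(2) applies to this vertex. \qed
\end{proof}

\begin{lemma}\label{lem:dom}
Let $W$ be active and let $u$ be a loose vertex of $G$. If $K(u)$ meets $K(W)$, then $u$ is adjacent to $W^*$.
\end{lemma}
\begin{proof}
Assume that $u$ is not adjacent to $W^\circ$. By Lemma~\ref{lem:pieces}, it suffices to find a loose $h\in W$ such that $K(g(h))$ meets $K(u)$. If $h$ is not exceptional, this means that $I(f(h))$ meets $I(u)$. By Lemma~\ref{lem:ends}(3), we may assume that $\mu_j\notin K(u)$ whenever $J(W)$ has an end in $\Sigma_j$.

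\smallskip\noindent\emph{Case 1: no zone that meets $K(W)$ contains an endpoint of $u$.} By $(\ast)$, $J(\bar u)$ meets $J(W)$. So $\bar u$ is adjacent to a loose vertex $h\in W$.

Suppose that $h$ is exceptional and lies in $\Theta_j$. Then $K(u)$ meets $\Sigma_j$. If $K(W)$ also meets $\Sigma_j$, then $K(u)$ contains the whole zone. If not, then $K(u)$ contains the end of $K(W)$ facing the zone. Either way, $K(u)$ contains the point of $K(W)$ nearest to $\mu_j$, and this point is in $K(g(h))$.

Suppose that $h$ is not exceptional. By $(\ast)$, $I(f(h))$ meets $I(u)$ unless some zone contains an endpoint of each. Such a zone is disjoint from $K(W)$. The intervals $K(u)$ and $K^*(W)$ both extend from $K(W)$ into this zone. So they share a point outside $K(W)$, and this point is in some $K(g(h'))$.

\smallskip\noindent\emph{Case 2: some zone $\Sigma_j$ meets $K(W)$ and contains an endpoint of $u$.} Let $i$ be the number of points among $\mu_1,\dots,\mu_t$ that are smaller than $\ell(u)$, and set $\mu_0=-\infty$. Let $u'$ be the first-ending member of the $Q_{2i+2}$-class of $u$. It has both endpoints in $Q_{2i+3}$, so it is untouched. By (Z1), $I(u')$ has the same endpoints (left, right or both) inside $\Sigma_j$ as $I(u)$. Moreover,
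\[
\mu_i<\ell(u')\qquad\text{and}\qquad r(u')\le r(u).
\]
We claim that $J(u')$ meets $J(W)$. This is clear if $J(W)$ contains $\Sigma_j$. Otherwise $\mu_j\notin K(u)$, so $K(W)\ne\{\mu_j\}$, and exactly one end $e$ of $J(W)$ is in $\Sigma_j$.
\begin{itemize}
\item If $e$ is the left end, then $\mu_j<\ell(u)<\beta_j$ and $i=j$. So $\mu_j<\ell(u')<\beta_j$. By (Z2), $J(u')$ starts between $e$ and $\beta_j$.
\item If $e$ is the right end, then $\alpha_j<r(u')\le r(u)<\mu_j$ and $i<j$. As $r(u')\in Q_{2j+1}$, Observation~\ref{obs:f}(1) shows that $u'$ ends before $\Theta_j$. By (Z2), $J(u')$ ends between $\alpha_j$ and $e$.
\end{itemize}
This proves the claim. As $u'$ is not adjacent to $W^\circ$, it is adjacent to a loose vertex $h\in W$. From $r(h)\ge\ell(u')>\mu_i$ we get $h\in F_{j'}$ for some $j'>i$. Consequently, $r(u')\in Q_{2j'+1}$.

Suppose that $h$ is not exceptional. From $\ell(h)\le r(u')$ we get $\ell(f(h))\le r(u')\le r(u)$. If $r(h)\in Q_0$, then $\ell(u')\le r(h)$ gives $\ell(u)\le r(h)=r(f(h))$. Otherwise $h$ ends in $\Theta_{j'}$, and $\ell(u)\le\mu_{j'}\le r(f(h))$. Thus $I(f(h))$ meets $I(u)$.

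Suppose that $h$ is exceptional. Then it lies in $\Theta_{j'}$, so $u'$ ends after $\Theta_{j'}$. Observation~\ref{obs:f}(1) gives $\ell(u)\le\mu_{j'}\le r(u')\le r(u)$. Thus $K(u)$ contains $\mu_{j'}$ and meets $K(W)$. It therefore contains the point of $K(W)$ nearest to $\mu_{j'}$, which is in $K(g(h))$. \qed
\end{proof}

\begin{lemma}\label{lem:sets}
Let $W$ be active, and let $U\ne W$ be passive or active. Write $U^*=U$ if $U$ is passive. If $K(W)$ meets $K(U)$, then $W^*$ is adjacent to $U^*$.
\end{lemma}
\begin{proof}
Suppose that a zone $\Sigma_j$ contains an end of $J(W)$ and an end of $J(U)$. Then $U$ is active. By Lemma~\ref{lem:ends}(3), each of $W^*$ and $U^*$ has a copy of a piece whose interval contains $\mu_j$. These two copies are adjacent.

Otherwise, $J(W)$ meets $J(U)$ by $(\ast)$. So $G^+$ has an edge $hz$ with $h\in W$ and $z\in U$. If neither $h$ nor $z$ is exceptional, then this edge gives an edge between $W^*$ and $U^*$, by Observation~\ref{obs:f}(3) and since $f$ preserves fixed neighbors. By symmetry, we may now assume that $h$ is exceptional and lies in $\Theta_j$.

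Let $y$ and $y'$ be the points of $K(W)$ and $K(U)$ nearest to $\mu_j$. We have $y\in K(g(h))$. If $z$ is fixed, then $\mu_j\in K(U)$ by Lemma~\ref{lem:reach}, and hence $y\in K(U)$. If $z$ is loose, then it meets $\Theta_j$ and $y'\in K(g(z))$. This follows from Lemma~\ref{lem:short} if $z$ is short, and from Observation~\ref{obs:f}(2) and Lemma~\ref{lem:ends}(1) if $z$ is long. One of $y$ and $y'$ is in $K(W)\cap K(U)$.

Therefore, after exchanging two active sets if necessary, $W^*$ contains a copy of a piece $b$ such that $K(b)$ meets $K(U)$. If $U$ is passive, then Lemma~\ref{lem:pieces} completes the proof. If $U$ is active, then $b$ is adjacent to $U^*$, by Lemma~\ref{lem:dom} if $b$ is loose and by the passive case if $b$ is fixed. So the copy of $b$ is adjacent to $U^*$ as well. \qed
\end{proof}

We can now finish the proof of Lemma~\ref{lem:exchange}. By Lemma~\ref{lem:ends}, every new witness set is represented by an interval. A new copy has the same closed neighborhood as its host, which is a piece. So by Lemma~\ref{lem:pieces}, adjacent witness sets have intersecting intervals. Conversely, suppose that the intervals of two new witness sets meet. Each of them is a union of intervals $K(\cdot)$ of pieces and of at most one active set, so two of these intervals meet. Lemma~\ref{lem:pieces}, \ref{lem:dom} or~\ref{lem:sets} then shows that the two witness sets are adjacent. Hence the new witness structure is a solution, and Lemma~\ref{lem:exchange} is proved.

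\section{The Algorithm and its Running Time}
By Observation~\ref{obs:window}, we can number the sets $N(u)\setminus A$ with $u\in A$ by elements of $\{1,\dots,L\}$. Label each $u\in A$ by the number of its set. Label each vertex outside $A$ by the numbers of the sets that contain it. The instance $(G,(R\setminus A)\cup R_A,k)$ is then $F\oplus C$, where $F$ is $G[A]$ with $R_F=R_A$, and $C$ is $G-A$ with $R_C=R\setminus A$. Algorithm~\ref{alg:main} replaces $F$ by a smaller labeled graph.

\begin{algorithm}[ht]
\caption{\textsf{Solve}$(G,R,k)$}\label{alg:main}
\begin{algorithmic}[1]
\State Find $X$ using Proposition~\ref{prop:del} with $d=2k$; \textbf{if} there is none, \textbf{return} \no
\State Compute the positions $1,\dots,m$ and the model $I$ of $G-X$
\If{$m\le s+1$} solve the instance by brute force and \textbf{return} the answer\EndIf
\State Find a shortest potential $k$-window $[p,q]$ with $q-p>s$
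\State Compute $A$, $R_A$ and the labeled graphs $F$ and $C$
\For{every labeled graph $D$ with at most $s$ vertices}
\State Set $\mathcal{T}[D]$ to the answer of $F\oplus D$, computed by brute force
\EndFor
\State Find a labeled graph $F'$ with at most $s$ vertices such that $F'\oplus D$ has answer $\mathcal{T}[D]$ for all these $D$
\State \Return \textsf{Solve}$(F'\oplus C)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns the correct answer.
\end{lemma}
\begin{proof}
The first line is correct, since every \yes-instance has such a set $X$. By Corollary~\ref{cor:mark}, $(G,R,k)$ has the same answer as $F\oplus C$. Lemma~\ref{lem:rep} applies to both $F$ and $C$. Applied to $F$, it shows that $F'$ exists. Applied to $C$, it gives a labeled graph $D$ with at most $s$ vertices that is equivalent to $C$. As $\oplus$ is symmetric, the instances $F\oplus C$, $F\oplus D$, $F'\oplus D$ and $F'\oplus C$ all have the same answer. \qed
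\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} runs in $\phi(k)\cdot n^{\calO(1)}$ time for a computable function $\phi$.
\end{lemma}
\begin{proof}
As $|A|>s$, every recursive call has fewer vertices. So there are at most $n+1$ calls. In one call, the window is found in polynomial time: there are $\calO(n^2)$ candidates, and each test consists of two bipartite vertex cover computations. The sets $X$ and $R_A$ are found in \FPT\ time.

Recall that a solution is described by a scheme and at most $4k$ vertices of $R$. A description can be checked in polynomial time. If $m\le s+1$, then the vertices of $G-X$ fall into at most $2^{2k+1}(s+1)^2$ groups according to their interval, their neighbors in $X$ and their membership in $R$. Vertices of one group are interchangeable, so it suffices to try $4k$ vertices from each group together with $X$. In $F\oplus D$, the set $R$ has at most $|R_A|+s$ vertices. Thus the number of descriptions tried in each brute-force step is bounded by a computable function of $k$. The same holds for the number of graphs $D$ and for the time needed to find $F'$. \qed
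\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Theorem~\ref{thm:main}. With Observation~\ref{obs:equiv}, they give Corollary~\ref{cor:main}.

\section{Concluding Remarks}
We showed that \textsc{Interval Contraction} and \textsc{Interval Identification} are \FPT\ when parameterized by the number of operations. The operations themselves can be found with polynomial overhead, by trying every choice of the first operation and running the decision algorithm with budget $k-1$.

Our dependence on $k$ is impractical, mainly because Lemma~\ref{lem:rep} counts logical types. It would be interesting to describe the behavior of a window explicitly, and to decide whether $2^{k^{\calO(1)}}\cdot n^{\calO(1)}$ time or even single-exponential time is possible. The second case left open in~\cite{GMP} is identification to chordal graphs. Our proof does not cover it, as both Lemma~\ref{lem:prefix} and the left-to-right choice of replacements rely on the linear order of an interval model.

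\end{document}
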